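\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\pv{p.v.}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\smallskip\noindent{\bf Proof}:}{\hfill\rule{2mm}{3mm}\smallskip}

\begin{document}
\title{Spreading of vorticity in two dimensional ideal shear layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K. Choi and S. Denisov [Comm. Math. Phys. 367 (2019) 1077--1093] proved that,
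under the 2D Euler equations, a periodic layer of nonnegative vorticity widens
no faster than $t^{1/3}\log^2t$. For layers with no period, experiments and
computations indicate linear growth. We prove that the growth exponent of the
width is indeed $1$. Every layer with bounded velocity and bounded nonnegative
vorticity has width $\mathcal{O}(t)$. An arbitrarily weak random perturbation
of Rayleigh's layer, with finite range of dependence, almost surely reaches
width $ct/\log^2t$ at all large times, where $c$ does not depend on the size of
the perturbation. For an open and dense set of layers the growth is exactly
linear. For the horizontally averaged thickness of a layer perturbed by white
noise we obtain a lower bound with the smaller exponent $1/2$. The proofs rest
on: (1) a closed estimate for the circulation and the coarse velocity on scales
larger than $t$; (2) a quadratic iteration for the circulation beyond moving
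lines; (3) analytic bounds for long waves, uniform in the wavelength; and (4) a
renormalized energy which controls the Reynolds stress.
\end{abstract}

\section{Introduction}

A shear layer is a band of vorticity of one sign which separates two streams of
fluid. It is subject to the Kelvin--Helmholtz instability: the band breaks into
eddies, the eddies merge, and the layer widens. One of the basic empirical laws
of free turbulence states that the width grows in proportion to the elapsed
time. This is seen in the laboratory \cite{BR} and in computations of two
dimensional inviscid flow \cite{AS,SNH,TBM}. We ask how much of this law follows
from the Euler equations.

In 2019, K. Choi and S. Denisov \cite{CD} studied layers which are periodic in
the direction of the streams, and confined the vorticity to a strip of width
$\mathcal{O}(t^{1/3}\log^2t)$. The logarithm has since been improved by
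P. Butt\`a and G. Cavallaro \cite{BC}. These bounds depend on the period. In a
periodic layer, conservation of energy keeps the bulk of the vorticity near the
axis forever, an observation which goes back to Birkhoff and Fisher \cite{BF}.
The linear law therefore concerns layers with no period, or times which are
short compared with the period. These are the two cases treated here.

Let $h(t)$ be the largest distance from the support of the vorticity to the
axis. Our first result is that $h(t)\leq C(h(0)+Ut)$ for every layer, where $U$
is the maximum initial speed and $C$ is an absolute constant. Our second result
is that the exponent $1$ is forced by arbitrarily weak noise. We displace a
strip of constant vorticity by a sum of independent, localized random bumps of
height at most $\eps$, and show that, almost surely,
\[
\frac{ct}{\log^2t}\leq h(t)\leq Ct\qquad\text{for all }t\geq C/\eps,
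\]
with absolute constants $c$ and $C$. Third, for an open and dense set of layers
we prove a linear lower bound with no logarithm. Finally, we take a layer of
period $L$ whose strength is perturbed by white noise. We prove that its
horizontally averaged thickness is, in the mean, at least of order $t^{1/2}$
throughout the range $\log^2L\ll t\leq L$.

Little was known in either direction. For general bounded data the velocity
grows at most linearly in time, by the viscosity-independent estimates of Zelik
and Gallay \cite{Z,G}, and this gives $h(t)=\mathcal{O}(t^2)$. Kalinin, Menon and
Wu \cite{KMW} obtained linear upper bounds for an averaged width of viscous
layers; such bounds do not control the support. Sz\'ekelyhidi \cite{Sz}
constructed weak solutions with a linearly growing mixing zone, starting from a
flat vortex sheet. These solutions are not unique, and the construction controls
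neither the size nor the sign of their vorticity. We know of no earlier lower
bound, diverging with time, for the width of a layer of bounded vorticity of one
sign.

Our results fall short of the full physical law in the following respects. The
width $h$ is a supremum along the whole layer, and in the random case our lower
bound is realized on rare stretches of it. The generic linear growth is driven
by long waves present in the data, and its rate depends on the data. All our
measures of width count undulation of the layer as well as roll-up. We do not
prove that the averaged thickness grows linearly under short-range noise, nor
that its rate is universal, as is reported in \cite{SNH}.

Several of our tools are classical. Confinement by symmetrizing the Biot--Savart
kernel and estimating the mass of outlying vorticity is due to Marchioro
\cite{M}, and was refined by Iftimie, Sideris and Gamblin \cite{ISG}. Iftimie,
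Lopes Filho and Nussenzveig Lopes \cite{ILN} combined it with a renormalized
energy and with bounds on moments which are not conserved. A layer has infinite
mass, so we work with local quantities, and we close the argument by an
iteration of De Giorgi type. The estimate for long waves is a version, for
layers of finite thickness, of the long-time theory of slightly perturbed vortex
sheets of Moore \cite{Mo} and of Caflisch and Orellana \cite{CO}. It is carried
out in the Wiener algebra, as in Duchon and Robert \cite{DR}. Thin analytic
layers were studied for short times by Benedetto and Pulvirenti \cite{BP}.

There are six further sections. Section 2 describes the class of solutions.
Section 3 contains the {\it a priori} estimate on large scales, and Section 4
deduces linear confinement from it. Random layers are treated in Section 5 and
generic layers in Section 6. Section 7 concerns the averaged thickness.

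\section{Preliminaries on shear layer flow}

We write $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and
$K(x)=x^\perp/(2\pi|x|^2)$. The letters $c$ and $C$ stand for positive constants
which may change from line to line, and $M_1,M_2,\dots$ for fixed ones. All are
absolute, except in Section 6.

\begin{definition}
A layer is a bounded, divergence-free vector field $u_0$ on $\R^2$ whose
vorticity $\omega_0=\curl u_0$ is bounded, nonnegative, and zero for $|x_2|>2$.
The set $\X$ of layers carries the metric given by the norm
$\|u_0\|_{L^\infty}+\|\omega_0\|_{L^\infty}$.
\end{definition}

Fix a smooth, radially nonincreasing function $\kappa$, equal to $1$ for
$|x|\leq1/2$ and to $0$ for $|x|\geq1$. For $R>0$ we split the kernel into a
near and a far part,
\[
K_R(x)=\kappa(x/R)K(x),\qquad F_R=K-K_R .
\]
We use Serfati's theorem \cite{Se}, in the form proved in \cite{AKLN}, see also
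\cite{K}. Let $u_0$ be bounded and divergence-free, with bounded vorticity. Then
there is a unique continuous divergence-free field $u$ on
$\R^2\times[0,\infty)$ with the following properties. Both $u$ and
$\omega=\curl u$ are bounded on bounded time intervals, $\omega$ is transported
by the area-preserving flow $X$ of $u$, and, for every $R>0$,
\begin{equation}\label{serfati}
u(t)=u_0+K_R*(\omega(t)-\omega_0)
-\sum_{l,m}\int_0^t(\nabla_l\nabla^\perp_mF_R)*(u_lu_m)(s)\,ds .
\end{equation}
The bound for $u$ on $[0,T]$ depends only on $T$, $\|u_0\|_{L^\infty}$ and
$\|\omega_0\|_{L^\infty}$. This is what we call the solution of the Euler
equations with datum $u_0$.

If $u_0\in\X$, then $\omega(t)\geq0$ and the half-width
\[
h(t)=\sup\{|x_2|\;:\;x\in\supp\omega(\cdot,t)\}
\]
is finite. For such flows, \eqref{serfati} is equivalent to
\begin{equation}\label{lagr}
u(x,t)=u_0(x)+\int\bigl[K(x-X(y,t))-K(x-y)\bigr]\omega_0(y)\,dy .
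\end{equation}
This integral converges absolutely, since $X(y,t)-y$ is bounded and $\omega_0$
is supported in a strip. To get \eqref{lagr}, let $R\to\infty$ in
\eqref{serfati}, where the last term is $\mathcal{O}(1/R)$. Conversely,
\eqref{lagr} gives
\begin{equation}\label{far}
u(x,t)-u_0(x)-K_R*(\omega(t)-\omega_0)(x)
=\int_0^t\!\!\int (u(y,s)\cdot\nabla_y)F_R(x-y)\,\omega(y,s)\,dy\,ds,
\end{equation}
and \eqref{serfati} follows on integrating by parts with the identities
\begin{equation}\label{divform}
u_1\omega=\partial_1(u_1u_2)-\tfrac12\partial_2(u_1^2-u_2^2),\qquad
u_2\omega=-\tfrac12\partial_1(u_1^2-u_2^2)-\partial_2(u_1u_2).
\end{equation}

When $\omega$ is periodic in $x_1$, we denote by $\pv K*\omega$ the limit, as
$M\to\infty$, of the integral over $|y_1-x_1|<M$. If $u_0=\pv K*\omega_0$, then
\eqref{lagr} says precisely that $u(t)=\pv K*\omega(t)$.

The width is lower semicontinuous under local convergence of the data.

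\begin{lemma}\label{lsc}
Let $u_0^n$ be a bounded sequence in $\X$ which converges locally uniformly to
$u_0\in\X$. Then the corresponding half-widths satisfy
$h(t)\leq\liminf_n h^n(t)$ for all $t\geq0$.
\end{lemma}

\begin{proof}
On $[0,T]$ the solutions $u^n$ and their vorticities are uniformly bounded, so
the $u^n$ are uniformly log-Lipschitz in $x$. By \eqref{serfati},
$|u^n(x,t)-u^n(x,s)|$ is at most a constant times $R+|t-s|/R$, for every $R$.
Hence the $u^n$ are equicontinuous. Along any locally uniformly convergent
subsequence, the flows converge locally uniformly and the vorticities converge
weak-$*$ at each time. The kernels in \eqref{serfati} are integrable, so the
identity passes to the limit. By uniqueness,
$\omega^n(t)\rightharpoonup\omega(t)$, and the conclusion follows.
\end{proof}

Finally, we record the symmetrization inequality. Let $\zeta\geq0$ be bounded
and let $Z$ be a vector field with $Z\zeta$ integrable. Since $K_R$ is odd,
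\begin{equation}\label{sym}
\Bigl|\int Z\cdot(K_R*\zeta)\,\zeta\,dx\Bigr|
\leq\frac1{4\pi}\iint_{|x-y|\leq R}\frac{|Z(x)-Z(y)|}{|x-y|}\,
\zeta(x)\zeta(y)\,dx\,dy .
\end{equation}

\section{Local circulation and coarse velocity}

In this section we show that a layer changes little on scales which are large
compared with the elapsed time. We follow two quantities, the circulation per
unit length and the coarse velocity at scale $R$:
\[
[\zeta]_R=\sup_{b\in\R}\frac1R\int_{|x_1-b|\leq R}\zeta\,dx,
\qquad u^R=u-K_R*\omega .
\]
We have $K_R=\nabla^\perp G_R$, with $G_R$ radial and compactly supported, and
$\Delta G_R=\delta-\varrho_R$. Here $\varrho_R=R^{-2}\varrho_1(\cdot/R)$ is a
smooth probability density. Since $\nabla^\perp\omega=\Delta u$, it follows that
\begin{equation}\label{moll}
u^R=\varrho_R*u .
\end{equation}

Let $p_b(x)=(1+(x_1-b)^2/R^2)^{-1}$. Then $|\nabla p_b|\leq p_b/R$,
$|\nabla^2p_b|\leq Cp_b/R^2$, and $p_b(y)\leq Cp_b(x)$ if $|x-y|\leq R$. For
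$\zeta\geq0$ we have
\begin{equation}\label{weight}
\tfrac12R[\zeta]_R\leq\sup_b\int p_b\zeta\,dx\leq CR[\zeta]_R .
\end{equation}
Consequently, if $|\nabla Z|\leq Ap_b$, then \eqref{sym} gives
\begin{equation}\label{sym2}
\Bigl|\int Z\cdot(K_R*\zeta)\,\zeta\,dx\Bigr|\leq CAR^2[\zeta]_R^2 .
\end{equation}

\begin{proposition}\label{coarse}
There is a constant $M_1\geq3$ with the following property. If $u_0\in\X$,
$U=\|u_0\|_{L^\infty}$ and $R\geq M_1(1+Ut)$, then
\[
[\omega(t)]_R+\|u^R(t)\|_{L^\infty}\leq M_1U
\qquad\text{and}\qquad
\|u^R(t)-u^R(0)\|_{L^\infty}\leq M_1U^2t/R .
\]
\end{proposition}

\begin{proof}
Fix $R\geq3$ and let $S(t)=[\omega(t)]_R+\|u^R(t)\|_{L^\infty}$. This function
is locally bounded. Stokes' theorem on a square of side $2R$ gives
$[\omega_0]_R\leq8U$. With \eqref{moll}, this shows that $S(0)\leq9U$.

Suppose that $|\nabla\phi|+R|\nabla^2\phi|\leq CR^{-2}p_b$ for some $b$. Writing
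$u=u^R+K_R*\omega$ and using \eqref{weight} and \eqref{sym2}, we find
\begin{equation}\label{flux}
\Bigl|\int\nabla\phi\cdot u\,\omega\,dx\Bigr|\leq\frac CR\,S^2 .
\end{equation}
One admissible choice is $\phi=p_b/R$, for which the integral in \eqref{flux} is
the time derivative of $R^{-1}\int p_b\omega$. Another is either component of
$F_R(x-\cdot)$, with $b=x_1$. For this one, by \eqref{far}, the integral is the
time derivative of the same component of $u^R(x,t)$. Therefore
\[
S(t)\leq CU+\frac CR\int_0^tS(s)^2\,ds,\qquad
\|u^R(t)-u^R(0)\|_{L^\infty}\leq\frac CR\int_0^tS(s)^2\,ds .
\]
By comparison with the corresponding differential equation, $S(t)\leq2CU$ as
long as $4C^2Ut\leq R$. Both assertions follow.
\end{proof}

\section{Confinement of the layer}

We can now bound the width of an arbitrary layer.

\begin{theorem}\label{upper}
There is a constant $M_2$ such that, for every $u_0\in\X$ and all $t\geq0$,
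\[
h(t)\leq M_2\bigl(1+\|u_0\|_{L^\infty}t\bigr).
\]
\end{theorem}

\begin{proof}
Rescaling time, we may assume that $\|u_0\|_{L^\infty}=1$. Rotation by $\pi$
preserves $\X$, so it is enough to bound the support from above. Fix $T>0$. Set
$V=4M_1$ and $R=\Lambda(1+T)$, where the constant $\Lambda\geq V$ will be chosen
below. For $0\leq t\leq T$ consider the moving levels
\[
H_k(t)=Vt+(2-2^{-k})R,\qquad k\geq0 .
\]
Let $\zeta_0=\omega$ and, for $k\geq1$, let $\zeta_k$ be the restriction of
$\omega$ to $\{x_2>H_k(t)\}$. We will prove by induction that
\begin{equation}\label{induct}
m_k\equiv\sup_{0\leq t\leq T}[\zeta_k(t)]_R\leq M_18^{-k}.
\end{equation}
This implies that $\omega(\cdot,T)$ vanishes for $x_2>VT+2R$, which is the
theorem.

For $k=0$, \eqref{induct} is contained in Proposition \ref{coarse}. Assume it
for the indices $0,\dots,k$. Let $d=2^{-k-2}R$, so that $H_{k+1}=H_k+2d$. Fix a
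smooth nondecreasing function $\eta$, equal to $0$ on $(-\infty,1]$ and to $1$
on $[2,\infty)$, and set
\[
\phi(x,t)=p_b(x)\,\eta\Bigl(\frac{x_2-H_k(t)}{d}\Bigr).
\]
We decompose the velocity as
\[
u=K_R*\zeta_k+\tilde u,\qquad
\tilde u=u^R+\sum_{j=0}^{k-1}K_R*(\zeta_j-\zeta_{j+1}).
\]
The function $\zeta_j-\zeta_{j+1}$ vanishes above the level $H_{j+1}$. Its
support is thus separated from that of $\phi$ by at least
$H_k+d-H_{j+1}\geq2^{-j-3}R$. Hence, on the support of $\phi$,
\[
|\tilde u|\leq M_1+\sum_{j=0}^{k-1}\frac{2^{j+3}}{2\pi R}\,Rm_j
\leq M_1+2M_1\sum_{j\geq0}4^{-j}\leq V .
\]
Since $\eta'\geq0$, we deduce that
\[
\partial_t\phi+\tilde u\cdot\nabla\phi
=\frac{\tilde u_2-V}{d}\,p_b\eta'+\tilde u_1\eta\,\partial_1p_b
\leq\frac VR\,\phi .
\]
For the other part of the velocity, note that $\omega=\zeta_k$ on the support of
$\phi$ and that $|\nabla^2\phi|\leq Cd^{-2}p_b$. We may therefore apply
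\eqref{sym2} with $Z=\nabla\phi$ and $\zeta=\zeta_k$, and obtain
\[
\frac{d}{dt}\int\phi\,\omega\,dx\leq\frac VR\int\phi\,\omega\,dx+C4^km_k^2 .
\]
The integral vanishes at $t=0$, because $R>2$, and we have $VT/R\leq1$. Moreover
$p_b\zeta_{k+1}\leq\phi\,\omega$. Gronwall's lemma and \eqref{weight} now give
\[
m_{k+1}\leq\frac{CT}{R}\,4^km_k^2\leq\frac{CM_1^2}{\Lambda}\,16^{-k}.
\]
For a large enough absolute constant $\Lambda$, this is at most
$M_18^{-k-1}$, and the induction is complete.
\end{proof}

\begin{remark}
The constant does not depend on $\|\omega_0\|_{L^\infty}$. By scaling, a layer
of any initial half-width satisfies
$h(t)\leq M_2(h(0)+\|u_0\|_{L^\infty}t)$.
\end{remark}

\section{Random perturbations of Rayleigh's layer}

Rayleigh's layer is the steady flow $u_*$ which equals $(-x_2,0)$ for
$|x_2|\leq1$ and $(-\sgn x_2,0)$ elsewhere. Given a continuous function $f$ with
$|f|\leq1$, we displace this layer vertically by $f$:
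\[
u_f(x)=u_*(x)+\int_{|y_2|<1}\bigl[K(x-y-f(y_1)e_2)-K(x-y)\bigr]\,dy .
\]
The vorticity of $u_f$ is the characteristic function of $\{|x_2-f(x_1)|<1\}$.
The integrand is $\mathcal{O}(|x_1-y_1|^{-2})$ for $|x_1-y_1|\geq1$. It follows
that $u_f\in\X$, that $\|u_f\|_{L^\infty}\leq C$, and that locally uniform
convergence of $f$ implies locally uniform convergence of $u_f$.

Let $0<\eps\leq1/2$. Denote by $\mathcal B_\eps$ the set of continuous functions
on $\R$ which vanish outside $[-1,1]$ and are bounded by $\eps$, with the
uniform norm. Let $\xi_j$, $j\in\Z$, be independent, identically distributed
random elements of $\mathcal B_\eps$, whose law gives positive probability to
every nonempty open subset of $\mathcal B_\eps$. This allows the $\xi_j$ to be
smooth. We take
\begin{equation}\label{noise}
f(x_1)=\sum_{j\in\Z}\xi_j(x_1-j).
\end{equation}

\begin{theorem}\label{random}
There is a constant $M_3$, independent of $\eps$ and of the law of the $\xi_j$,
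such that almost surely the solution with datum $u_f$ satisfies
\[
\frac{t}{M_3\log^2t}\leq h(t)\leq M_3t\qquad\text{for all }t\geq M_3/\eps .
\]
\end{theorem}

\begin{proof}
The upper bound follows from Theorem \ref{upper}. The space $\mathcal B_\eps$ is
separable. By independence, almost surely every finite sequence of elements of
$\mathcal B_\eps$ is approximated, to any accuracy, by some block of consecutive
$\xi_j$. Fix such an outcome.

Let $f_0$ be any continuous function with $|f_0|\leq\eps$. The partition of
unity $(1-|x_1-j|)_+$ writes $f_0$ in the form \eqref{noise}, with terms in
$\mathcal B_\eps$. Hence there are integers $b_n$ such that
$f(\cdot+b_n)\to f_0$ locally uniformly. Horizontal translations do not change
the width. By Lemma \ref{lsc}, $h(t)$ is at least the half-width, at time $t$, of
the solution with datum $u_{f_0}$. The lower bound is thus a consequence of
Proposition \ref{waves} below.
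\end{proof}

\begin{proposition}\label{waves}
For every sufficiently large $T$ there are $\ell>0$ and $0<\alpha\leq1/T$ such
that the solution with datum $u_{f_0}$, where $f_0(x_1)=\alpha\cos\ell x_1$,
satisfies $h(T)\geq cT/\log^2T$.
\end{proposition}

\begin{proof}
In this proof $x$ denotes the horizontal coordinate. We look for a patch of unit
vorticity between the graphs of $Y_{-1}$ and $Y_1$, where
\[
Y_s=f+s(1+g),\qquad -1\leq s\leq1 .
\]
The real functions $f(x,t)$ and $g(x,t)$ have period $2\pi/\ell$, with $f=f_0$
and $g=0$ at $t=0$. Their Fourier coefficients are indexed by $k\in\ell\Z$. It
is essential that no constant below depends on $\ell$.

For $k\neq0$ put
\[
A(k)=1-\frac{1+e^{-2|k|}}{2|k|},\qquad
B(k)=1-\frac{1-e^{-2|k|}}{2|k|}=\int_0^1(1-e^{-2|k|s})\,ds,
\]
and let $B(0)=0$. Then $-1/|k|\leq A\leq1$ and
$c\min(|k|,1)\leq B\leq\min(|k|,1)$. These bounds and Taylor's formula give
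\begin{equation}\label{AB}
|AB|\leq1,\qquad -AB=1+\mathcal{O}(|k|)\quad\text{as }k\to0 .
\end{equation}
We measure the $k$-th mode by
\[
N_k=(1+|k|)\bigl(B(k)|\hat f(k)|+|\hat g(k)|\bigr).
\]
The $k$-th coefficients of $f'$, $g$ and $g'$ are bounded by $CN_k$. Call a
series $\sum_{n\geq1}Q_n$ {\it admissible} if $Q_n$ is homogeneous of degree $n$
in $(f,g)$ and $|\hat Q_n(k)|\leq C^n(N^{*n})_k$, where $N^{*n}$ is the $n$-fold
convolution of the sequence $N$. Sums, products, and real and imaginary parts of
admissible series are admissible.

\medskip

We first expand the velocity, for smooth $f$ and $g$ with $\sum N_k$ small. The
value of $u_1-iu_2$ at the point $(x,Y_s(x))$ is
\[
q_s(x)=\frac1{2\pi i}\int_{-1}^1\pv\!\int_\R
\frac{1+g(x-\beta)}{\beta+i\,(Y_s(x)-Y_r(x-\beta))}\,d\beta\,dr .
\]
It equals $-s$ when $f=g=0$. We claim that $q_s+s$ is admissible, uniformly in
$s$. With $b=s-r$, the denominator is
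\[
(\beta+ib)\Bigl(1+i\,\frac{bg(x)+\beta D}{\beta+ib}\Bigr),\qquad
D=\int_0^1(f'+rg')(x-\vartheta\beta)\,d\vartheta .
\]
Expand the inverse of the second factor in a geometric series, apply the
binomial formula, and insert the Fourier series of $f'$, $g$ and $g'$. Each term
becomes a multilinear Fourier multiplier. Its symbol is an average of integrals
\[
\pv\!\int_\R\frac{\beta^jb^{n-j}}{(\beta+ib)^{n+1}}\,e^{-i\mu\beta}\,d\beta,
\qquad 0\leq j\leq n,\quad\mu\in\R .
\]
Writing $\beta=(\beta+ib)-ib$ splits this into $2^j$ integrals of
$b^p(\beta+ib)^{-p-1}e^{-i\mu\beta}$, with coefficients of modulus one. If
$p\geq1$, the integrand has $L^1$ norm at most $\pi$. If $p=0$, the integrals
over $[-M,M]$ are bounded uniformly in $M$, $\mu$ and $b\neq0$, by comparison
with $\int\beta^{-1}\sin\mu\beta\,d\beta$. The symbols are therefore bounded by
$C2^j$. The same bound holds for the truncated integrals, which justifies the
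termwise integration. This proves the claim.

The patch solves the Euler equations if its boundaries move with the fluid, that
is, if
\begin{equation}\label{kin}
\partial_tY_{\pm1}=-\operatorname{Im}q_{\pm1}
-Y_{\pm1}'\operatorname{Re}q_{\pm1}.
\end{equation}
The right-hand sides are admissible. Because the velocity is divergence-free,
half their difference can also be written as
\begin{equation}\label{cons}
-\frac12\,\partial_x\Bigl[(1+g)\int_{-1}^1\operatorname{Re}q_s\,ds\Bigr].
\end{equation}
To first order, the perturbation of the vorticity is
$(f+g)\delta(x_2-1)-(f-g)\delta(x_2+1)$. Its stream function has coefficients
\[
\hat\psi(x_2)=-\frac1{2|k|}\Bigl[(\hat f+\hat g)e^{-|k||x_2-1|}
-(\hat f-\hat g)e^{-|k||x_2+1|}\Bigr],
\]
and the linear part of \eqref{kin} is
$ik[\hat\psi(\pm1)\pm(\hat f\pm\hat g)]$. Thus, for $k\neq0$, \eqref{kin} reads
\begin{equation}\label{system}
\partial_t\hat f=ikA\hat g+\hat F,\qquad\partial_t\hat g=ikB\hat f+\hat G .
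\end{equation}
By \eqref{cons}, $\hat g(0)$ is constant and $G=\partial_xH$. The series $F$, $G$
and $H$ are admissible and have no linear term. Using \eqref{AB} and
$(1+|k|)B\leq2|k|$, we arrive at
\begin{equation}\label{mode}
\frac{dN_k}{dt}\leq|k|\,(N_k+P_k),\qquad
P_k=2|\hat F(k)|+|\hat G(k)|+|\hat H(k)|\leq\sum_{n\geq2}C^n(N^{*n})_k .
\end{equation}
The coefficient of $|k|N_k$ is exactly $1$, which is also the limit of the true
growth rate divided by $|k|$ for long waves.

\medskip

We next solve the system up to time $T$. For $\rho\geq0$ let
$\|N\|_\rho=\sum_ke^{\rho|k|}N_k$. Then $\|N^{*n}\|_\rho\leq\|N\|_\rho^n$ and
$\||k|N^{*n}\|_\rho\leq n\|N\|_\rho^{n-1}\||k|N\|_\rho$. Hence there is a
constant $M_4$ such that, if $a$ is small and $\|N\|_\rho\leq2a$, then
\begin{equation}\label{tame}
\|P\|_\rho\leq M_4a^2,\qquad\||k|P\|_\rho\leq M_4a\,\||k|N\|_\rho .
\end{equation}
We choose
\[
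\tau=2\log T,\qquad\ell=\frac\tau T,\qquad a=\frac1{10M_4\tau},\qquad
\rho(t)=1+(1+M_4a)(T-t),
\]
and we define $\alpha$ by
\[
\|N(0)\|_{\rho(0)}=\alpha(1+\ell)B(\ell)e^{\rho(0)\ell}=a .
\]
For large $T$ the number $a$ is small and
$\alpha\leq Cae^{-\tau}/\ell\leq1/T$. By \eqref{mode} and \eqref{tame}, as long as
$\|N(t)\|_{\rho(t)}\leq2a$ we have
\[
\frac d{dt}\|N(t)\|_{\rho(t)}\leq(\rho'+1+M_4a)\,\||k|N\|_{\rho(t)}=0 .
\]
Therefore
\begin{equation}\label{apriori}
\|N(t)\|_{\rho(t)}\leq a\qquad\text{for }0\leq t\leq T .
\end{equation}
This computation applies without change to the ordinary differential equations
obtained by projecting \eqref{kin} on the frequencies $|k|\leq n$. Their
solutions exist on $[0,T]$ and, since $\rho\geq1$, are uniformly analytic in $x$
and uniformly Lipschitz in $t$. A subsequence converges to a solution of
\eqref{kin} which satisfies \eqref{apriori}. The velocity of the resulting patch
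is $\pv K*\omega$. By Section 2, it is the solution with datum $u_{f_0}$.

\medskip

It remains to follow the mode $k=\ell$. Without $F$ and $G$, the solution of
\eqref{system} would have $\hat f(\ell,t)=\frac\alpha2\cosh\sigma t$, where
$\sigma=\ell\sqrt{-A(\ell)B(\ell)}=\ell+\mathcal{O}(\ell^2)$. Since
$\ell^2T\to0$, we have $\sigma T-\rho(0)\ell\to-1/10$ as $T\to\infty$. So, for
large $T$,
\[
(1+\ell)B(\ell)\,\frac\alpha2\cosh\sigma T
\geq\frac a4\,e^{\sigma T-\rho(0)\ell}\geq\frac a5 .
\]
The difference between the true and the linear mode, measured in the same way as
$N_\ell$, vanishes initially and obeys the differential inequality in
\eqref{mode}. By \eqref{tame} and \eqref{apriori},
$P_\ell(t)\leq M_4a^2e^{-\ell(T-t)}$. At time $T$ the difference is therefore at
most
\[
\int_0^Te^{\ell(T-t)}\,\ell P_\ell(t)\,dt\leq M_4a^2\tau=\frac a{10}.
\]
We conclude that $2\ell|\hat f(\ell,T)|\geq a/10$. The graph of $f$ lies inside
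the patch, and so
\[
h(T)\geq|\hat f(\ell,T)|\geq\frac a{20\ell}=\frac{T}{800M_4\log^2T}.
\]
\end{proof}

\section{Generic layers}

The bound of Theorem \ref{upper} is attained, up to a constant, by most layers
in the topological sense. We prove this for a mean width which is insensitive to
a vertical drift of the layer as a whole. In this section constants may depend
on $u_0$.

\begin{theorem}\label{generic}
There is an open and dense set $\mathcal U\subset\X$ with the following
property. For each $u_0\in\mathcal U$ there are $c,C>0$ such that, for all
$t\geq C$,
\[
\inf_{z\in\R}\ \frac1t\int_{|x_1|\leq Ct}|x_2-z|\,\omega(x,t)\,dx\geq ct
\qquad\text{and}\qquad ct\leq h(t)\leq Ct .
\]
\end{theorem}

\begin{proof}
Fix $\chi\in C_c^\infty((1/4,1))$, with $0\leq\chi\leq1$ and $\chi=1$ on
$[1/2,3/4]$. For $L\geq2$ let $\chi_\pm(x)=\chi(\pm x_1/L)$ and
\[
m_\pm=\frac1L\int\chi_\pm\omega_0\,dx,\qquad
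a_\pm=\frac1L\int\chi_\pm u_{0,2}\,\omega_0\,dx,\qquad
D_L(u_0)=a_+m_--a_-m_+ .
\]
Thus $D_L$ compares the mean vertical velocities of two pieces of the layer. Let
$\mathcal U$ be the set of layers for which
$\liminf_j|D_{\lambda^j}(u_0)|>0$ for some $\lambda\geq2$. The functions $D_L$
are Lipschitz on bounded subsets of $\X$, uniformly in $L$. Hence $\mathcal U$ is
open.

To see that it is dense, fix a smooth function $\beta\geq0$, not identically
zero, supported in $[1/2,3/4]$. Let $v_L$ be the Biot--Savart velocity of
$\beta(|x_1|/L)\mathbf 1_{\{|x_2|<1\}}$. It is bounded uniformly in $L$, being an
average of Poisson and conjugate Poisson integrals of a smooth bump. It vanishes
at the origin, because its vorticity is even, and $|\nabla v_L|\leq C/L$ for
$|x|\leq L/4$. Consequently
\begin{equation}\label{bump}
|v_L(x)|\leq C\min(|x|/L,\;L/|x|).
\end{equation}
For the layer $v_L$, the action of each bump on itself contributes nothing to
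$a_\pm$, since $K$ is odd. The mutual action of the two bumps gives
$a_+=-a_-\geq c$. Therefore $D_L(v_L)\geq c$.

Given $u_0\in\X$, $0<\delta<1$ and $\lambda\geq2$, consider
\[
\tilde u_0=u_0+\sum_{j\geq1}s_jv_{\lambda^j},\qquad0\leq s_j\leq\delta .
\]
By \eqref{bump}, this is a layer at distance at most $C\delta$ from $u_0$, with
$C$ independent of $\lambda$. We choose the $s_j$ in succession. The value of
$D_{\lambda^j}$ at the $j$-th partial sum is a cubic polynomial in $s_j$, with
leading coefficient at least $c$. For some $s_j\in[0,\delta]$ its modulus is
then at least $c\delta^3$. The later terms carry no vorticity in
$|x_1|<\lambda^j$, and by \eqref{bump} they change $D_{\lambda^j}$ by at most
$C/\lambda$. If $\lambda$ is large enough, then $\tilde u_0\in\mathcal U$.

Now let $u_0\in\mathcal U$ and define
\[
\mu_\pm(t)=\frac1L\int\chi_\pm\,\omega(x,t)\,dx,\qquad
y_\pm(t)=\frac1L\int\chi_\pm x_2\,\omega(x,t)\,dx .
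\]
Take $L=\lambda^j$ in the interval $[\Lambda t,\lambda\Lambda t)$. If the
constant $\Lambda$ is large enough, Lemma \ref{drift} below shows that
$|y_+\mu_--y_-\mu_+|\geq ct$ for all large $t$. On the other hand, for every $z$,
\begin{align*}
|y_+\mu_--y_-\mu_+|&=|(y_+-z\mu_+)\mu_--(y_--z\mu_-)\mu_+|\\
&\leq\frac CL\int_{|x_1|\leq L}|x_2-z|\,\omega(x,t)\,dx .
\end{align*}
This proves the first assertion. Taking $z=0$ and using Proposition \ref{coarse}
we get $h(t)\geq ct$, and Theorem \ref{upper} gives $h(t)\leq Ct$. Only Lemma
\ref{drift} remains to be proved.
\end{proof}

\begin{lemma}\label{drift}
If $t\geq1$ and $L/t$ is sufficiently large, then
\[
|\mu_\pm(t)-m_\pm|\leq Ct/L\qquad\text{and}\qquad
|y_\pm(t)-ta_\pm|\leq C\bigl(1+t\sqrt{t/L}\,\bigr).
\]
\end{lemma}

\begin{proof}
Let $R=\sqrt{tL}$, so that Proposition \ref{coarse} applies at all times
$s\leq t$. At these times $|x_2|\leq Ct$ on the support of $\omega$, the field
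$u^R$ is bounded, and
\begin{equation}\label{count}
\int_{|x_1|\leq2L}\omega\,dx\leq CL,\qquad
\iint_{|x_1|\leq2L,\ |x-y|\leq R}\omega(x)\omega(y)\,dx\,dy\leq CLR .
\end{equation}
We repeatedly write $u=u^R+K_R*\omega$ and estimate the second part by
\eqref{sym} and \eqref{count}. With the test function $\chi_\pm$ this gives
$|L\mu_\pm'|\leq C$, which is the first inequality.

On the strip $|x_2|\leq Ct$, the gradient of $\chi_\pm x_2$ has Lipschitz
constant $C/L$, and its first component is $\mathcal{O}(t/L)$. Also
$u^R(s)-u^R(0)=\mathcal{O}(t/R)$, and $Lt/R=R$. Therefore
\[
Ly_\pm'(s)=\int\phi\,\omega(x,s)\,dx+\mathcal{O}(R),\qquad
\phi=\chi_\pm u_2^R(\cdot,0).
\]
By \eqref{moll}, $|\nabla\phi|\leq C/R$ and $|\nabla^2\phi|\leq C/R^2$. Hence the
time derivative of $\int\phi\,\omega$ is $\mathcal{O}(L/R)$, and this integral
stays within $\mathcal{O}(R)$ of its initial value. Finally, \eqref{sym} with
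$Z=\chi_\pm e_2$ shows that $\int\phi\,\omega_0=La_\pm+\mathcal{O}(R)$.
Altogether $y_\pm'=a_\pm+\mathcal{O}(R/L)$. Since $|y_\pm(0)|\leq C$, the second
inequality follows.
\end{proof}

\section{Renormalized energy and mean thickness}

We turn to horizontal averages, in the setting used for computations. The
vorticity has a large period $L$ in $x_1$, and $u=\pv K*\omega$. We write
\[
\av{\phi}=\frac1L\int_0^L\!\!\int_\R\phi\,dx_2\,dx_1,\qquad
\Gamma=\tfrac12\av{\omega},\qquad w(t)=\av{|x_2|\,\omega(\cdot,t)} .
\]
The deviation from the flat vortex sheet,
\[
v=u+\Gamma\sgn(x_2)\,e_1,
\]
decays exponentially as $|x_2|\to\infty$, and
$\curl v=\omega-2\Gamma\delta(x_2)$. An integration by parts gives
$w=\av{\sgn(x_2)v_1}$. Thus $w/\Gamma$ is the usual displacement thickness of the
averaged velocity profile.

The renormalized energy $\av{|u|^2-\Gamma^2}$ is conserved, cf.\ \cite{BF,CD}.
Indeed, let $\Psi$ be the convolution of $\omega$ with the Green's function of
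the cylinder. The renormalized energy differs by a constant from
$-\av{\Psi\omega}$, whose derivative is $-2\av{\nabla\Psi\cdot u\,\omega}=0$.
Since $|u|^2-\Gamma^2=|v|^2-2\Gamma\sgn(x_2)v_1$, we obtain
\begin{equation}\label{energy}
\av{|v(t)|^2}\leq\av{|v(0)|^2}+2\Gamma w(t).
\end{equation}

Let $L$ be an integer and $0<\eps\leq1/2$. Let $\xi_j$, $j\in\Z/L\Z$, be
independent random signs, each equal to $\pm1$ with probability $1/2$. We take
\begin{equation}\label{white}
\omega_0=1+\eps\xi_j\quad\text{on }[j,j+1)\times(-1,1),\qquad
\omega_0=0\quad\text{for }|x_2|\geq1 .
\end{equation}

\begin{theorem}\label{mean}
For the data \eqref{white} and for $10\leq T\leq L$,
\[
\E\,\frac1T\int_0^Tw(t)\,dt\geq c\,\eps\sqrt T-C(1+\eps^2\log L).
\]
\end{theorem}

\begin{proof}
Let $\gamma(x_1)=\int\omega_0\,dx_2$ be the initial strength of the layer. Fix a
smooth even function $m$ with values in $[0,1]$, equal to $1$ for
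$2\pi\leq|k|\leq8\pi$ and supported in $\pi\leq|k|\leq9\pi$. Let $\Pi$ be the
Fourier multiplier in $x_1$ with symbol $m(Tk)$. We have $w(0)\leq C$. In view of
Proposition \ref{fluct} below, it suffices to show that
\begin{equation}\label{two}
\E|\Pi\gamma(x_1)|\geq c\,\eps T^{-1/2}\quad\text{for all }x_1,\qquad
\E\av{|v(0)|^2}\leq C(1+\eps^2\log L).
\end{equation}

Let $I$ be the $L$-periodic extension of the characteristic function of $[0,1)$.
Then $\Pi\gamma(x_1)=2\eps\sum_j\xi_j\,\Pi I(x_1-j)$. The frequencies of
$|\Pi I|^2$ have modulus less than $2\pi$, because $T\geq10$. Therefore
\[
\sum_j|\Pi I(x_1-j)|^2=\int_0^L|\Pi I|^2
=\frac1L\sum_{k\in(2\pi/L)\Z}m(Tk)^2\,\frac{\sin^2(k/2)}{(k/2)^2}\geq\frac cT ,
\]
where we used $T\leq L$. Khintchine's inequality gives the first bound in
\eqref{two}.

The horizontal mode $k=0$ contributes at most $C$ to $\av{|v(0)|^2}$. For
$k\neq0$ the Green's function of $k^2-\partial_2^2$ is bounded by $1/(2|k|)$, so
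the mode $k$ contributes at most $|\hat\gamma(k)|^2/(2|k|)$. Since
$\E|\hat\gamma(k)|^2\leq C\eps^2L^{-1}(1+k^2)^{-1}$, summation over $k$ gives the
second bound.
\end{proof}

\begin{proposition}\label{fluct}
For every periodic layer with $1/2\leq\Gamma\leq3/2$ and every $T>0$,
\[
\frac TL\int_0^L|\Pi\gamma|\,dx_1
\leq C\Bigl(\frac1T\int_0^Tw(t)\,dt+w(0)+\av{|v(0)|^2}\Bigr).
\]
\end{proposition}

\begin{proof}
Let $\phi$ be smooth, periodic in $x_1$ and compactly supported in $x_2$.
Subscripts on $\phi$ will denote derivatives. By \eqref{divform},
\[
\frac d{dt}\av{\phi\,\omega}
=\av{(\phi_{22}-\phi_{11})u_1u_2+\phi_{12}(u_1^2-u_2^2)} .
\]
Write $s=\sgn x_2$ and substitute $u=v-\Gamma se_1$. We have
$v=\nabla^\perp\psi$, where $\psi=\Psi-\Gamma|x_2|$ is bounded and Lipschitz. The
term which does not contain $v$ averages to zero. The terms linear in $v$ are
\begin{equation}\label{linear}
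-\Gamma\av{s(\phi_{22}-\phi_{11})v_2+2s\phi_{12}v_1}
=-\Gamma\av{(s\Delta\phi_1+4\phi_{12}\,\delta(x_2))\,\psi}.
\end{equation}
Let $|D|$ be the multiplier with symbol $|k|$, and define
\[
\Phi=s\bigl(e^{-|x_2||D|}\phi_1(\cdot,0)-\phi_1\bigr)
+e^{-|x_2||D|}|D|^{-1}\phi_{12}(\cdot,0).
\]
This function is continuous, decays exponentially, and has zero mean in $x_1$.
Away from the axis $\Delta\Phi=-s\Delta\phi_1$, and across the axis
$\partial_2\Phi$ jumps by $-4\phi_{12}$. So \eqref{linear} equals
$\Gamma\av{\psi\Delta\Phi}=\Gamma\av{\Phi\,\omega}$. We bound the quadratic terms
by \eqref{energy} and find
\begin{equation}\label{lin}
\Bigl|\frac d{dt}\av{\phi\,\omega}-\Gamma\av{\Phi\,\omega}\Bigr|
\leq C\|\nabla^2\phi\|_{L^\infty}W(t),\qquad
W(t)=w(t)+w(0)+\av{|v(0)|^2}.
\end{equation}

Let $\varphi=\Pi(\sgn\Pi\gamma)$. Let $\tilde\varphi$ be the periodic function
with zero mean such that $\tilde\varphi'=|D|\varphi$. Both are bounded by $C$,
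and each application of $\partial_1$ or $|D|$ gains a factor $C/T$, since the
multipliers involved are smooth, compactly supported functions of $Tk$. Fix
$\theta\in C_c^\infty(\R)$, equal to $1$ near $0$. We use \eqref{lin} with the two
functions
\[
\phi=\varphi(x_1)\,\theta(x_2/T),\qquad
\tilde\phi=\tilde\varphi(x_1)\,x_2\,\theta(x_2/T).
\]
For these,
\[
\Phi=s\bigl(e^{-|x_2||D|}\varphi'-\phi_1\bigr),\qquad
\tilde\Phi=e^{-|x_2||D|}\varphi-s\tilde\phi_1 .
\]
The Poisson semigroup is a contraction on $L^\infty$, and so
\begin{gather*}
|\Phi|\leq C|x_2|/T^2,\qquad|\nabla^2\phi|\leq C/T^2,\qquad
|\phi-\varphi|\leq C|x_2|/T,\\
|\tilde\Phi-\phi|\leq C|x_2|/T,\qquad|\nabla^2\tilde\phi|\leq C/T,\qquad
|\tilde\phi|\leq C|x_2| .
\end{gather*}
Setting $J=\av{\phi\,\omega}$ and $\tilde J=\av{\tilde\phi\,\omega}$, we obtain
\[
|J'|\leq CW/T^2,\qquad|\tilde J'-\Gamma J|\leq CW/T,\qquad|\tilde J|\leq Cw .
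\]
Let $\overline W$ be the mean of $W$ over $[0,T]$. On this interval the first
inequality gives $|J(t)-J(0)|\leq C\overline W/T$. The other two then give
\[
\Gamma t\,|J(0)|\leq Cw(t)+C\overline W .
\]
Averaging over $t\in[0,T]$ we get $T|J(0)|\leq C\overline W$. Lastly, $J(0)$
differs by at most $Cw(0)/T$ from
\[
\av{\varphi\,\omega_0}=\frac1L\int_0^L|\Pi\gamma|\,dx_1,
\]
and the proposition follows.
\end{proof}

The left-hand side in Proposition \ref{fluct} is the typical fluctuation of the
initial circulation over a length $T$. For white noise this is $\eps\sqrt T$,
which accounts for the exponent in Theorem \ref{mean}. Whether the averaged
thickness grows linearly for such data remains open.

\begin{thebibliography}{99}

\bibitem{AKLN} D. M. Ambrose, J. P. Kelliher, M. C. Lopes Filho and
H. J. Nussenzveig Lopes, Serfati solutions to the 2D Euler equations on exterior
domains, {\it J. Differential Equations} 259 (2015), 4509--4560.

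\bibitem{AS} H. Aref and E. D. Siggia, Vortex dynamics of the two-dimensional
turbulent shear layer, {\it J. Fluid Mech.} 100 (1980), 705--737.

\bibitem{BP} D. Benedetto and M. Pulvirenti, From vortex layers to vortex
sheets, {\it SIAM J. Appl. Math.} 52 (1992), 1041--1056.

\bibitem{BF} G. Birkhoff and J. Fisher, Do vortex sheets roll up?,
{\it Rend. Circ. Mat. Palermo} 8 (1959), 77--90.

\bibitem{BR} G. L. Brown and A. Roshko, On density effects and large structure
in turbulent mixing layers, {\it J. Fluid Mech.} 64 (1974), 775--816.

\bibitem{BC} P. Butt\`a and G. Cavallaro, Vorticity confinement for 2D
incompressible flows in an infinite cylinder, arXiv:2603.13926.

\bibitem{CO} R. E. Caflisch and O. F. Orellana, Long time existence for a
slightly perturbed vortex sheet, {\it Comm. Pure Appl. Math.} 39 (1986),
807--838.

\bibitem{CD} K. Choi and S. Denisov, On the growth of the support of positive
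vorticity for 2D Euler equation in an infinite cylinder,
{\it Comm. Math. Phys.} 367 (2019), 1077--1093.

\bibitem{DR} J. Duchon and R. Robert, Global vortex sheet solutions of Euler
equations in the plane, {\it J. Differential Equations} 73 (1988), 215--224.

\bibitem{G} Th. Gallay, Infinite energy solutions of the two-dimensional
Navier--Stokes equations, {\it Ann. Fac. Sci. Toulouse Math.} 26 (2017),
979--1027.

\bibitem{ILN} D. Iftimie, M. C. Lopes Filho and H. J. Nussenzveig Lopes,
Confinement of vorticity in two dimensional ideal incompressible exterior flow,
{\it Quart. Appl. Math.} 65 (2007), 499--521.

\bibitem{ISG} D. Iftimie, T. C. Sideris and P. Gamblin, On the evolution of
compactly supported planar vorticity, {\it Comm. Partial Differential Equations}
24 (1999), 1709--1730.

\bibitem{KMW} K. Kalinin, G. Menon and B. Wu, Scale invariant bounds for the
Kelvin--Helmholtz instability, preprint.

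\bibitem{K} J. P. Kelliher, A characterization at infinity of bounded vorticity,
bounded velocity solutions to the 2D Euler equations,
{\it Indiana Univ. Math. J.} 64 (2015), 1643--1666.

\bibitem{M} C. Marchioro, Bounds on the growth of the support of a vortex patch,
{\it Comm. Math. Phys.} 164 (1994), 507--524.

\bibitem{Mo} D. W. Moore, The spontaneous appearance of a singularity in the
shape of an evolving vortex sheet, {\it Proc. Roy. Soc. London Ser. A} 365
(1979), 105--119.

\bibitem{Se} Ph. Serfati, Solutions $C^\infty$ en temps, $n$-$\log$ Lipschitz
born\'ees en espace et \'equation d'Euler,
{\it C. R. Acad. Sci. Paris S\'er. I Math.} 320 (1995), 555--558.

\bibitem{SNH} S. Suryanarayanan, R. Narasimha and N. D. Hari Dass, Free
turbulent shear layer in a point vortex gas as a problem in nonequilibrium
statistical mechanics, {\it Phys. Rev. E} 89 (2014), 013009.

\bibitem{Sz} L. Sz\'ekelyhidi Jr., Weak solutions to the incompressible Euler
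equations with vortex sheet initial data, {\it C. R. Math. Acad. Sci. Paris} 349
(2011), 1063--1066.

\bibitem{TBM} S. Thalabard, J. Bec and A. A. Mailybaev, From the butterfly
effect to spontaneous stochasticity in singular shear flows,
{\it Commun. Phys.} 3 (2020), 122.

\bibitem{Z} S. Zelik, Infinite energy solutions for damped Navier--Stokes
equations in $\R^2$, {\it J. Math. Fluid Mech.} 15 (2013), 717--745.

\end{thebibliography}
\end{document}
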